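# Exact low-frequency form of the double stochastic resonance in the Ising model on small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-frequency limit of stochastic resonance in the heat-bath Ising model on quenched Watts–Strogatz networks. For every range $k\ge2$ and every rewiring probability $P>0$, we prove that the linear response near the transition reduces to a single Debye relaxation, with the same positive kinetic coefficient in both phases. The occupancy ratio therefore has two peaks, whose heights diverge as the inverse driving frequency with equal prefactors. The paramagnetic peak lies asymptotically twice as far from the transition as the ferromagnetic one. The opposite dependence of the two heights on $P$, seen in simulations, cannot persist at leading order.

## I. Introduction

Noise can improve the response of a bistable system to weak periodic driving, an effect known as stochastic resonance (SR) [1]. In an extended system with a phase transition, the response may peak at two temperatures. Leung and Néda found this in the kinetic Ising model [2]. Kim *et al.* attributed it to the divergence of the relaxation time and derived the line shape for infinite-range interactions [3].

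Hong, Kim, and Choi [4] simulated the driven Ising model on Watts–Strogatz (WS) networks [5]. They observed two peaks at finite rewiring probability $P$, the low-temperature one growing with $P$ and the other shrinking. They ascribed the unequal heights to the sparseness of the network.

Later studies of multiple resonances [6] and of kinetics on sparse graphs [7] rely on simulations, mean-field theory, or approximate closures. Equilibrium properties are better understood [8,9]. Mixing-time bounds are known up to the critical point on several graph families [10], but they do not determine the response. To our knowledge, no line shape has been established on a sparse network. A diverging relaxation time alone is not enough, because a broad spectrum of slow modes could fill in the dip between the peaks.

In this paper we derive the low-frequency line shape on the WS network without any closure approximation. The conventional theory of critical slowing down [11] turns out to be asymptotically exact on both sides of the transition.

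Section II defines the model and its response. Section III treats the transition and the relaxation of the magnetization. Section IV derives the positions and heights of the peaks, and Sec. V gives a summary. Two propositions are proved in the appendices.

## II. Ising Model on Small-World Networks

Each site $i$ of a ring of $N$ sites owns the bonds $(i,i+1),\dots,(i,i+k)$, with $k\ge2$. Independently with probability $P\in(0,1]$, the far end of each bond is moved to a uniformly random site, making a shortcut. The Hamiltonian is

$$H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y-h_0\cos(\Omega t)\sum_x\sigma_x ,$$

and each spin receives heat-bath updates at rate one. We write $\beta=1/T$ and $\theta=\tanh\beta$, and $d_x$ for the degree of $x$.

### A. Local structure

As $N\to\infty$, the neighborhood of a random site $o$ converges to an infinite random graph [12]. We call the connected components of the unrewired bonds *segments*. Their sizes have exponential tails, since all bonds over a given gap of the ring are rewired with probability $P^{k(k+1)/2}$. Each site receives a Poisson number of shortcuts, with mean $kP$.

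The shortcuts join the segments into a tree, and we count *generations* by shortcuts crossed. The part of the graph beyond a shortcut is a *branch*. It has type 1 if entered at the receiving end and type 2 if entered at the owner. Given their types, the branches leaving a segment are independent. Seen from $o$, the whole graph has the law of a type 1 branch.

The network average is $\mathbb E$, with norms $\|\cdot\|_q$. Thermal averages $\langle\cdot\rangle$ refer to the zero-field plus state unless stated otherwise.

We use the mass-transport identity $\mathbb E\sum_y f(o,y)=\mathbb E\sum_y f(y,o)$ [13]. Together with Hölder's inequality it gives, for a symmetric kernel $\Gamma\ge0$ with row sums $\Gamma_x$ and for $q'>q\ge1$,

$$\Big\|\sum_y\Gamma(o,y)X_y\Big\|_q\le\|\Gamma_o\|_{q''}\|X_o\|_{q'}\quad\text{for some }q''<\infty. \tag{1}$$

Let $G(x,y)$ be the zero-field correlation with free boundary conditions. It factorizes at each shortcut, which contributes a factor $\theta$. Let $g(x,y)$ be the maximum of $G$ between the segments of $x$ and $y$.

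Besides the FKG, Griffiths, GHS, and Lebowitz inequalities [14], we use the theorem of Ding, Song, and Sun [15]. In arbitrary fields and with any spins frozen, switching $\sigma_x$ from $-1$ to $+1$ changes $\langle\sigma_y\rangle$ by at most $2G(x,y)$, and $\mathrm{Cov}(\sigma_x,\sigma_y)\le G(x,y)$. Here $G$ may be computed with the frozen sites deleted.

### B. Linear response

Let $E_x$ be the average over $\sigma_x$ given the other spins, and $v_x\in[e^{-2\beta d_x},1]$ the corresponding variance. Let $\nabla_xf$ be half the difference of $f$ between $\sigma_x=\pm1$. The generator is $-L$, where $L=\sum_x(1-E_x)$, and

$$\langle fLf\rangle=\sum_x\mathcal E_x(f),\qquad \mathcal E_x(f)=\langle v_x(\nabla_xf)^2\rangle .$$

An *extensive observable* is a formal sum $F=\sum_yf_y$ of covariantly defined continuous functions such that $\sum_y\sup|\nabla_of_y|$ has all moments. We put

$$(F,F')=\mathbb E\sum_y\mathrm{Cov}(f_o,f'_y),\qquad \|\nabla F\|^2=\mathbb E\,\mathcal E_o(F).$$

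By FKG, $|\mathrm{Cov}(f,f')|\le\sum_{x,y}\sup|\nabla_xf|\,\mathrm{Cov}(\sigma_x,\sigma_y)\sup|\nabla_yf'|$. With Eq. (1), this makes $(F,F')$ absolutely convergent whenever $\chi_o=\sum_y\mathrm{Cov}(\sigma_o,\sigma_y)$ has all moments.

The main example is $F_t=\sum_ye^{-tL}\sigma_y$. The dynamics is monotone, so $\omega_x(t)=\nabla_xF_t\ge0$. A disagreement crosses a given path of length $n$ by time $t$ with probability at most $t^n/n!$. The number of such paths from $o$ has $L^q$ norm at most $c_q^n$. Hence $F_t$ is extensive, and $\omega_o(t)$ is approximated by functions of nearby spins, uniformly in $T$.

Define

$$K(t)=\mathbb E\langle v_o\omega_o(t)\rangle,\qquad C(t)=(F_0,F_t),\qquad \chi=C(0)=\mathbb E\chi_o .$$

Reversibility and mass transport give

$$K(t+s)=\mathbb E\langle v_o\omega_o(t)\omega_o(s)\rangle,\qquad (F_0-F_s,F)=\int_0^s\mathbb E\langle v_o\omega_o(s')\nabla_oF\rangle\,ds' . \tag{2}$$

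In particular $C'=-K$. By the Bernstein–Widder theorem, $K(t)=\int e^{-\gamma t}\nu(d\gamma)$ for a positive measure $\nu$ of mass $K(0)\le1$ (compare Ref. [16]). When $\chi<\infty$, this measure lives on $(0,\infty)$.

We start with all spins up, let $N\to\infty$, and wait for the plus state to be reached. We then switch on the field, linearize in $h_0$, and let the transient decay. A field $h$ changes the generator by $\beta h\sum_xv_x\nabla_x$, so the response kernel is $\beta K$. The susceptibility and the occupancy ratio $R$, the mean fraction of spins parallel to the field, are then

$$\hat\chi(\Omega)=\beta\int\frac{\nu(d\gamma)}{\gamma-i\Omega},\qquad R=\frac12+\frac{h_0}{\pi}\,\mathrm{Re}\,\hat\chi(\Omega). \tag{3}$$

## III. Phase Transition and Relaxation

### A. Transition temperature

Consider a branch with entry site $z$. Let $x_i$ be the inner ends of the shortcuts leaving its first segment, and put $D_i=\theta G(z,x_i)$. Let $M_{ab}$ be the mean, for a branch of type $a$, of the sum of $D_i$ over outgoing branches of type $b$.

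The rightmost site of a segment owns $k$ shortcuts. Thus $M$ is a positive matrix whose row sums exceed one at $T=0$. Its Perron root $\lambda$ is smooth in $\beta$, and $\lambda/\theta$ is nondecreasing. There is therefore a unique $T_c$ with

$$\lambda(T_c)=1,$$

and $d\lambda/d\beta>0$ there. For $P=1$ this reads $\tanh(1/T_c)=[k+\sqrt{k(k-1)}]^{-1}$.

From now on $T$ lies in a small closed neighborhood $I$ of $T_c$. Constants $c$ and moment bounds are uniform in $I$ unless they involve $\chi$.

**Proposition 1.** *The spontaneous magnetization vanishes for $T\ge T_c$ and tends to zero as $T\uparrow T_c$. For a constant $A>0$,*

$$\chi\simeq\frac{A}{T-T_c}\quad(T\downarrow T_c),\qquad \chi\simeq\frac{A}{2(T_c-T)}\quad(T\uparrow T_c).$$

*From both sides, $\chi_o/\chi$ converges in every $L^q$ to the same variable $W_o$.*

The proof is in Appendix A. For Galton–Watson trees, the high-temperature law was proved, and the factor $1/2$ predicted, in Ref. [9].

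It follows that the state on finitely many generations is continuous at $T_c$. So are $K(t)$ and $\kappa_o(t)=\langle v_o\omega_o(t)\rangle$ at fixed $t$. We define the kinetic coefficient

$$Z=\lim_{t\to\infty}K(t)\big|_{T=T_c}.$$

### B. Relaxation time

**Theorem 1.** *The coefficient $Z$ is positive. With $\tau=\chi/Z$,*

$$\sup_{t\ge0}\big|C(t)/\chi-e^{-t/\tau}\big|\to0\qquad\text{as }T\to T_c\text{ from either side.}$$

The proof uses a bound in the spirit of Helffer and Sjöstrand [17], proved in Appendix B. Put $\pi(w,y)=g(w,y)^{3/2}/\sum_xg(x,y)^{3/2}$, so that $\sum_w\pi(w,y)=1$.

**Proposition 2.** *Freeze any set of spins, possibly empty, and let $\alpha_w(f)$ be the coefficient of $\sigma_w$ in the linear regression of $f$ on the unfrozen spins. Then*

$$\mathrm{Cov}(\sigma_x,f)=\sum_w\mathrm{Cov}(\sigma_x,\sigma_w)\,\alpha_w(f),\qquad |\alpha_w(f)|\le\mathcal A_w(f):=\Big[\Xi_w\sum_y\pi(w,y)\mathcal E_y(f)\Big]^{1/2}.$$

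*The variable $\Xi_w$ depends only on the network and $T$, and has all moments. Moreover, for each $n$, $\alpha_w(f)$ is within $e^{-n/40}\mathcal A_w(f)$ of a finite sum $\sum_y\langle j_y\nabla_yf\rangle$. The sites and spins involved lie within $O(n)$ generations of $w$, and the $j_y$ are bounded uniformly in $T$.*

This holds for local $f$. By dominated convergence it extends to extensive observables when the covariances have row sums with all moments.

We prove Theorem 1 in five steps. The freezing of random spins is borrowed from Ref. [18], and the separation of a slow linear part is modeled on Varadhan's nongradient method [19].

**Step 1: $Z>0$.** By Proposition 2 and mass transport,

$$C(t)=\mathbb E[\chi_o\alpha_o(F_t)]\le(\mathbb E\chi_o^2\Xi_o)^{1/2}\|\nabla F_t\|\le c\,\chi\,K(2t)^{1/2}.$$

Since $C(t)\ge\chi-t$, letting $T\to T_c$ gives $K(2t)\ge c^{-2}$ at $T_c$ for every $t$.

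**Step 2: Freezing a sparse set.** Let $\Lambda_0$ contain each site independently with probability $\varepsilon$. Let $\Gamma(x,y)$ be the zero-field correlation after deleting $\Lambda_0\setminus\{x,y\}$. For $T$ close enough to $T_c$, Appendix A gives $\|\Gamma_o\|_q\le c_q/\varepsilon$. Put

$$\mathcal N_y=\sum_{x,w}e^{4\beta d_x}\Gamma_x\Gamma(x,w)\Xi_w\pi(w,y),\qquad \Lambda=\Lambda_0\cup\{y:\mathcal N_y>\varepsilon^{-3}\}.$$

By Eq. (1), $\|\mathcal N_o\|_q\le c_q\varepsilon^{-2}$. The added sites therefore have density smaller than any power of $\varepsilon$.

Let $(F,F')_\Lambda$ be the form $(F,F')$ computed with covariances conditioned on $\sigma_\Lambda$, and then averaged. Reveal the remaining spins in the order of independent uniform labels. Orthogonality of the martingale increments gives

$$(F,F')_\Lambda=\mathbb E\big[1_{o\notin\Lambda}\langle V_o\,\Delta_oF\,\Delta_oF'\rangle\big]. \tag{4}$$

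Here $V_o$ is the variance of $\sigma_o$ given the spins frozen or revealed before it, and $\Delta_oF$ is the corresponding conditional covariance of $\sigma_o$ and $F$, divided by $V_o$. The identity is exact in finite volume. It passes to the limit because $|\Delta_xf|\le\sum_w\Gamma(x,w)\sup|\nabla_wf|$ is summable. For $T>T_c$ the same argument applies with nothing frozen, so $(\cdot,\cdot)$ is then positive semidefinite.

Proposition 2, applied to the conditional state, gives

$$|\Delta_oF|\le e^{2\beta d_o}\sum_w\Gamma(o,w)\mathcal A_w(F). \tag{5}$$

Square this, apply the Cauchy–Schwarz inequality in $w$, and use mass transport. Only unfrozen sites carry $\mathcal E_y$, so $(F,F)_\Lambda\le\mathbb E[1_{o\notin\Lambda}\mathcal N_o\mathcal E_o(F)]$. Therefore

$$|(F,F')_\Lambda|\le\varepsilon^{-3}\|\nabla F\|\,\|\nabla F'\|. \tag{6}$$

**Step 3: At $T_c$, $\kappa_o(t)\to ZW_o$ in $L^2$.** By Eq. (2),

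$$\mathbb E\langle v_o[\omega_o(t)-\omega_o(t')]^2\rangle=K(2t)-2K(t+t')+K(2t'). \tag{7}$$

Thus $\kappa_o(t)$ has an $L^2$ limit $\kappa_o$, with mean $Z$.

Let $a_x$ be a bounded function of the first $m$ generations around $x$ with $\mathbb E[a_oW_o]=0$, and put $F=\sum_xa_x\sigma_x$. For $T>T_c$, the sites of generation $n\ge n_0=2m+2$ contribute $b^{\mathsf T}M^{n-n_0}b'$ to $(F,F)$, by independence of the branches. The vectors $b,b'$ are smooth in $T$. The component $b_j$ is the mean of $a_o\sum\theta G(o,x)$, summed over the inner ends $x$ of type $j$ shortcuts leaving generation $m$.

The condition $\mathbb E[a_oW_o]=0$ says that $b$ is orthogonal to the right Perron vector at $T_c$. This cancels the pole $1/(1-\lambda)$, so $(F,F)$ stays bounded as $T\downarrow T_c$.

Also $(F_0-F_s,F_0-F_s)=C(0)-2C(s)+C(2s)\le s$. Equation (2) and the Cauchy–Schwarz inequality now give

$$\Big|\int_0^s\mathbb E[a_o\kappa_o(t)]\,dt\Big|\le c\sqrt s .$$

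Letting $T\downarrow T_c$ and then $s\to\infty$ yields $\mathbb E[a_o\kappa_o]=0$. Any bounded local function meets the condition on $a$ after a constant is subtracted. Hence $\kappa_o=ZW_o$.

**Step 4: The key inequality.** We claim that, uniformly in $t\ge0$,

$$K(t)\ge Z\,C(t)/\chi-o(1)\qquad(T\to T_c). \tag{8}$$

Let $\tilde F$ be the average over $\Lambda$ of $\langle F_t\mid\sigma_\Lambda\rangle$. Put $Y_x=\nabla_x\tilde F$, which is nonnegative by FKG, and $\bar Y_x=\langle Y_x\rangle$. The law of total covariance reads

$$(F,F_t)=(F,\tilde F)+(F,F_t)_\Lambda. \tag{9}$$

In this step we let $T\to T_c$ first, then an auxiliary time $s\to\infty$, and finally $\varepsilon\to0$. The estimates are uniform in $t$ because they use only $\|\nabla F_t\|\le1$.

*Size of $Y$.* The variable $Y_o$ is the $\Lambda$-average of $1_{o\in\Lambda}\Delta_oF_t$, with $\Delta_o$ now conditioned on $\sigma_{\Lambda\setminus o}$. The thermal $L^2$ norm of $\Delta_oF_t$ is at most the right side of Eq. (5) evaluated in the plus state, which we call $\mathcal Y$.

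For $r<2$, $\mathcal A_o(F_t)$ is bounded in $L^r$, so $\|\mathcal Y\|_r\le c_r/\varepsilon$. The event $o\in\Lambda_0$ has probability $\varepsilon$ and is independent of $\mathcal Y$. The rest of $\Lambda$ is negligible by Hölder's inequality. Hence $\langle Y_o^2\rangle^{1/2}$ is bounded in $L^r$ for every $r<2$, uniformly in $\varepsilon$.

*Weak dependence on nearby spins.* Let $U_m$ denote the first $m$ generations. For each $m$,

$$\big\langle\,|\langle Y_o\mid\sigma_{U_m}\rangle-\bar Y_o|\,\big\rangle\to0\quad\text{in probability.} \tag{10}$$

To see this, test against a function $j$ of $\sigma_{U_m}$ with $|j|\le1$, and fix $m'>m$. By Hölder's inequality, the event that $\Lambda\setminus o$ meets $U_{m'}$ contributes $o(1)$. On the complement, $\Delta_oF_t$ depends only on spins outside $U_{m'}$. Its covariance with $j$ is then at most $2\mathcal Y$ times the total magnetization of $U_m$ under plus boundary conditions outside $U_{m'}$. By Proposition 1, this magnetization is small for large $m'$ and $T$ near $T_c$. This proves Eq. (10).

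*Evaluation of $C(t)$.* Put $F^\circ=\tilde F-\sum_y\bar Y_y\sigma_y$, so that $\alpha_o(F^\circ)=\alpha_o(\tilde F)-\bar Y_o$. We have

$$\Big[\sum_y\pi(o,y)\mathcal E_y(F^\circ)\Big]^{3/4}\le\sum_yg(o,y)^{9/8}\langle Y_y^2\rangle^{3/4}.$$

The right side has bounded mean by Eq. (1) and Appendix A. Thus $\mathcal A_o(F^\circ)$ is bounded in $L^{4/3}$.

The last part of Proposition 2 approximates $\alpha_o(F^\circ)$ by a finite sum of terms $\mathrm{Cov}(j_y,Y_y)$. These vanish in probability by Eq. (10). Equations (6) and (9) and Proposition 1 now give

$$C(t)/\chi=\mathbb E[\chi_o\alpha_o(\tilde F)]/\chi+O(\varepsilon^{-3}/\chi)=\mathbb E[W_o\bar Y_o]+o(1). \tag{11}$$

*Lower bound on $K(t)$.* Let $\bar\omega_o$ be the average of $\omega_o$ over the time interval $[0,s]$. Since $K$ decreases, Eqs. (2), (6), and (9) give

$$K(t)\ge\frac{(F_0-F_s,F_t)}{s}\ge\mathbb E\langle v_o\bar\omega_oY_o\rangle-\frac{2}{\varepsilon^3s}.$$

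By Eq. (7), replacing $\bar\omega_o$ by $\omega_o(t_1)$, with $t_1$ large and fixed, changes $\langle v_o\bar\omega_oY_o\rangle$ by an amount that is small in probability. The function $v_o\omega_o(t_1)$ is nearly local, so Eq. (10) allows $Y_o$ to be replaced by $\bar Y_o$. Step 3 then shows that

$$\langle v_o\bar\omega_oY_o\rangle-ZW_o\bar Y_o\to0\quad\text{in probability.}$$

The first term is nonnegative and the second is uniformly integrable. Hence $K(t)\ge Z\,\mathbb E[W_o\bar Y_o]-o(1)$, which with Eq. (11) proves Eq. (8).

**Step 5: Conclusion.** Since $C'=-K$, Eq. (8) integrates to $C(x\chi)/\chi\le e^{-Zx}+o(1)$.

Conversely, $C$ is a mixture of exponentials and hence log-convex. For $t\ge t_1$,

$$C(t)\ge C(t_1)\exp[-(t-t_1)K(t_1)/C(t_1)].$$

Letting $T\to T_c$ and then $t_1\to\infty$ gives the matching lower bound. The convergence is uniform because $C$ is monotone. ∎

## IV. Stochastic Resonance

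**Theorem 2.** *For every $k\ge2$ and $0<P\le1$,*

$$\lim_{\Omega\to0}\ \sup_{T\in I}\left|\Omega\hat\chi(\Omega)-\frac{Z}{T_c}\,\frac{\Omega\tau}{1-i\Omega\tau}\right|=0,$$

*where $\tau=\chi/Z$, and $\tau=\infty$ at $T_c$.*

*Proof.* Convexity of $C$ allows Theorem 1 to be differentiated, giving $K(x\tau)\to Ze^{-x}$ for $x>0$. Fix $\eta>0$. By the continuity theorem for Laplace transforms, $\nu$ has mass $Z+o(1)$ in the interval $|\gamma\tau-1|\le\eta$ as $T\to T_c$.

On the other hand, $\nu([0,\gamma_0])\le e^{\gamma_0t_1}K(t_1)\le Z+\eta$ if $t_1$ is large, $\gamma_0$ is small, and $T$ is near $T_c$. Apart from mass $O(\eta)$, the measure thus consists of a weight $Z$ near $1/\tau$ and a part above $\gamma_0$. The latter contributes $O(\Omega/\gamma_0)$ to $\Omega\hat\chi$. This proves the claim for $T\ne T_c$ near $T_c$.

At $T_c$ the claim follows by dominated convergence, since $\nu(\{0\})=Z$. Away from $T_c$ both terms are $O(\Omega)$. ∎

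Put $x=Z(T-T_c)/(A\Omega)$. Equation (3), Proposition 1, and Theorem 2 give the linear-response line shape, uniformly in $I$:

$$R-\frac12=\frac{h_0Z}{\pi T_c\Omega}\,[\phi(x)+o(1)],\qquad 
\phi(x)=\begin{cases}\dfrac{x}{1+x^2},&x\ge0,\\[2mm]\dfrac{2|x|}{1+4x^2},&x\le0.\end{cases} \tag{12}$$

The function $\phi$ vanishes at $x=0$ and has two maxima, at $x=-1/2$ and $x=1$, both equal to $1/2$. The double resonance therefore occurs for every $P>0$ at sufficiently low frequency. The largest responses on the two sides of $T_c$ are found at

$$T_{SR}^{(1)}=T_c-\frac{A\Omega}{2Z}+o(\Omega),\qquad T_{SR}^{(2)}=T_c+\frac{A\Omega}{Z}+o(\Omega),$$

and at both of them

$$R-\frac12\simeq\frac{h_0Z}{2\pi T_c\Omega}.$$

Both peaks satisfy $\Omega\tau\to1$. This justifies, at low frequency, the graphical matching of time scales used in Ref. [4].

The dip is asymptotically complete: the ratio of $R-1/2$ at $T_c$ to its peak value tends to zero. The amplitude $|\hat\chi|$ is nevertheless largest at $T_c$ to leading order. The dip arises because the phase lag there approaches $\pi/2$.

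The ratio of the peak heights tends to one, although the network has only $O(N)$ bonds. Sparseness alone therefore does not make the peaks unequal. Moreover, $P$ enters both leading heights only through $Z/T_c$. If this quantity differs between two rewiring probabilities, then at low enough frequency both peaks are higher for the same one.

The simulations of Ref. [4] were mostly performed at $\Omega=h_0=0.1$. For $P=0.5$ they give peak distances from $T_c$ of about $0.43$ and $1.33$, which are not small. Equation (12) neither contradicts these data nor describes them quantitatively. It shows that the opposite trends observed there come from finite frequency or finite amplitude.

## V. Summary

We have proved that the Ising magnetization on WS networks relaxes near $T_c$ as a single exponential on the time scale $\tau=\chi/Z$, with the same $Z>0$ in both phases. As a result, the low-frequency occupancy ratio has the line shape (12) for all $k\ge2$ and $P>0$. Its two peaks have asymptotically equal heights, of order $1/\Omega$, and their distances from $T_c$ are in the ratio $1:2$.

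The results concern linear response in a neighborhood of $T_c$. The coefficient $Z$ is given as a monotone limit rather than in closed form. Its dependence on $P$ and the corrections at finite frequency and amplitude remain open.

## Appendix A: Proof of Proposition 1

For a variable $X$ defined on branches, let $\mathcal DX=\sum_iD_iX_i$, where $X_i$ is its value on the $i$th outgoing branch. In means $\overline X$ and norms, we weight the two types by the left Perron vector of $M$, normalized to sum one. Then $\overline{\mathcal DX}=\lambda\overline X$. Put $p=21/20$ and choose $I$ so that $\theta^{p-1}\lambda<1$ throughout. We write $|S|$ for the size of the first segment.

**Two moment estimates.** Expand the $q$th power, using $D_i\le\theta$ and independence of the branches. For $X\ge0$ and integer $q\ge2$,

$$\|\mathcal DX\|_q^q\le\theta\lambda\|X\|_q^q+c_q\|X\|_{q-1}^q .$$

For $q=2$ and signed $X$, the last term may be replaced by a constant times the largest squared mean of the two types. This has two consequences.

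(i) If $0\le X\le b+\mathcal DX$ and $X$ has finite moments, induction on $q$ gives $\|X\|_q\le c_q(\overline X+\|b\|_q)$.

(ii) At $T_c$, $\mathcal D$ is an $L^2$ contraction on variables whose type means equal the right Perron vector. There is thus a unique $W=\mathcal DW$ with $\overline W=1$. Suppose that $X\ge0$ has mean one and bounded moments, and that $\|X-\mathcal DX\|_2\to0$ as $T\to T_c$. Its type means then converge to those of $W$. The $q=2$ estimate and interpolation give $X\to W$ in every $L^q$.

Apply (i) to sums truncated at a finite generation. The recursion $X\le|S|+\theta^{p-1}\mathcal DX$ shows that $\sum_yg(o,y)^p$ has all moments. The recursion $X\le|S|+1_{z\notin\Lambda_0}\mathcal DX$ has mean at most $c/[1-(1-\varepsilon)\lambda]$. This gives $\|\Gamma_o\|_q\le c_q/\varepsilon$ for $T$ close enough to $T_c$.

**Magnetization.** Add a uniform field $h\ge0$, in units of $T$. Let $u=\theta\langle\sigma_z\rangle$, computed in the plus state of the branch alone. Outgoing branches act on the first segment through factors $1+u_i\sigma_{x_i}$, so $u=\Phi(\{u_i\};h)$.

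With primes denoting omission of the $i$th factor,

$$0\le\partial_i\Phi=\frac{\theta\,\mathrm{Cov}'(\sigma_z,\sigma_{x_i})}{(1+u_i\langle\sigma_{x_i}\rangle')^2}\le D_i .$$

The last inequality is strict if $u_i$ and another $u_j$ are positive. Also $\partial_h\Phi\le|S|$. By (i), $\|u\|_q\le c_q(\bar u+h)$.

At $h=0$, expand the numerator and denominator of $\Phi$. With $|u|=\sum_iu_i$,

$$\Phi=\mathcal Du-Q(u)+O(|u|^5),\qquad \partial_i\Phi=D_i-\partial_iQ+O(|u|^4),$$

where $Q$ is a cubic form with bounded coefficients. The Lebowitz inequality gives

$$Q(u)\ge\theta\sum_{i\ne j}u_i^2u_jG(z,x_i)G(x_i,x_j),$$

so $\overline{Q(W)}>0$.

For $T\ge T_c$ and $h=0$, the bound $u\le\mathcal Du$ is strict with positive probability unless $u=0$. Taking means forces $u=0$. The plus state is a decreasing limit of finite-volume states, so $\bar u\to0$ as $T\uparrow T_c$ and $h\downarrow0$.

For $T<T_c$ and $h>0$ we have $\bar u\ge ch$ and $\bar u\ge\lambda\bar u-c(\bar u+h)^3$. Thus $\bar u^2\ge c(\lambda-1)$, also in the limit $h=0$. At $h=0$, (ii) gives $u/\bar u\to W$, and the mean of the recursion gives

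$$\lambda-1\simeq\bar u^2\,\overline{Q(W)}. \tag{A1}$$

**Susceptibility.** The derivative $u'=\partial_hu$ satisfies $u'=\partial_h\Phi+\sum_i\partial_i\Phi\,u_i'$. The mean of $\partial_h\Phi$ tends to a constant $b_0>0$.

For $T>T_c$ and $h=0$, this gives $\overline{u'}\simeq b_0/(1-\lambda)$. By (i) and (ii), $u'/\overline{u'}\to W$.

For $T<T_c$, take $h>0$ arbitrarily small at each $T$. By GHS, $u'\le1/h$, so (i) applies. Taking means,

$$\overline{\partial_h\Phi}+(\lambda-1)\overline{u'}=\overline{\textstyle\sum_i(D_i-\partial_i\Phi)u_i'} .$$

The right side is $O(\bar u^2)(1+\overline{u'})$. Hence $\overline{u'}\to\infty$, and (ii) gives $u'/\overline{u'}\to W$.

By Euler's identity for $Q$ and Eq. (A1), the right side equals $[3+o(1)](\lambda-1)\overline{u'}$. Therefore $\overline{u'}\simeq b_0/[2(\lambda-1)]$. The limit $h\downarrow0$ is monotone by GHS.

Finally, $\chi_o$ is $u'/\theta$ for a type 1 branch, and $W_o$ is the type 1 variable $W$ normalized to mean one. ∎

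## Appendix B: Proof of Proposition 2

The marginal of the state on a finite subtree of segments is an Ising measure with boundary fields. It suffices to work on such a subtree, with bounds independent of its size and of the frozen spins. We intersect all sets below with it.

Let $B_n=\{y:g(w,y)\ge\theta e^{-n}\}$. This is a subtree of segments with $O(n+1)$ generations, and $\partial B_n$ denotes its outer boundary. Write $X_n\lesssim e^{an}$ if $\|X_n\|_q\le c_{q,\eta}e^{(a+\eta)n}$ for all $q$ and all $\eta>0$.

Since $\sum_yg(w,y)^p$ has all moments, $|B_n|+|\partial B_n|\lesssim e^{pn}$. For any covariant $X_y\ge0$, mass transport gives

$$\mathbb E\max_{y\in B_n}X_y^q\le c\,e^{pn}\,\mathbb E\Big[X_w^q\sum_yg(w,y)^p\Big]. \tag{B1}$$

If $X$ has all moments, taking $q$ large shows that its maximum over $B_n\cup\partial B_n$ is $\lesssim1$.

**Relaxation inside $B_n$.** Let $\Theta_n$ be the largest relaxation time in $B_n$ over all boundary conditions and frozen spins. We show that $\Theta_n\lesssim1$, adapting the block arguments of Ref. [20].

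For $y,y'\in B_n$, consider the last segment common to their paths from $w$. Let $e$ be its entry site ($e=w$ for the first segment), and let $a,a'$ be the sites where the two paths leave it or end. Factorization and the Griffiths inequality $G(e,a)\ge G(e,a')G(a',a)$ give

$$G(y,y')\left[\frac{G(w,y')}{G(w,y)}\right]^{1/2}\le G(y,a)^{1/2}G(a',y')^{3/2}.$$

Summed over all $y'$ at least $m$ shortcuts from $y$, this is at most $c\,\theta^{m/4}\max_{x\in B_n}\sum_{y'}g(x,y')^p$. Choose the least $m\ge1$ that makes this bound at most $1/2$. By Eq. (B1), for each $\eta>0$ the probability that $m>\eta n$ decays faster than any exponential in $n$.

Let $L_1$ and $L_2$ consist of the generations congruent to $0$ and to $m$ modulo $2m$. By monotone coupling and Ref. [15], conditioning a function of one layer on the other layer halves the seminorm $\max_y\sup|\nabla_yf|/G(w,y)^{1/2}$. The maximal correlation between the layers is therefore at most $1/2$, and

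$$\mathrm{Var}f\le2\langle\mathrm{Var}(f\mid\sigma_{L_1})\rangle+2\langle\mathrm{Var}(f\mid\sigma_{L_2})\rangle .$$

Given either layer, the other spins split into independent pieces of at most $2m$ generations.

For a piece with $n'$ sites, cutwidth $\xi$, and maximal degree $d$, the canonical-path bound [20] gives a relaxation time at most $c\,n'e^{(4\xi+2d)\beta}$ under any boundary condition. Order each segment along the ring, and list the branches of each site immediately after it. A piece of depth $r$ with top site $x$ then has relaxation time at most $c\,S_r(x)^3$, where

$$S_r(x)=\sum_y\exp\Big[4\beta\sum_a(k^2+d_a)\Big].$$

Here $y$ ranges over the sites within $r$ generations of $x$. The site $a$ runs over $y$ and the exit sites on the path to $y$. Poisson degrees have all exponential moments, so Minkowski's inequality, applied one generation at a time, gives $\|S_r\|_q\le c_q^{r+1}$.

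On the event $m\le\eta n$, Eq. (B1) bounds the $L^q$ norm of $\Theta_n$ by $e^{pn/q}c_q^{\eta n+1}$. Choose $q$ large and then $\eta$ small. On the complementary event, use $\Theta_n\le c\,S_{O(n)}(w)^3$ and the Cauchy–Schwarz inequality. This proves $\Theta_n\lesssim1$.

**A local residual.** Put $q_w=(\sigma_w-E_w\sigma_w)/\langle v_w\rangle$. Then

$$\mathrm{Cov}(q_w,\sigma_y)=\delta_{wy},\qquad |\langle q_wf\rangle|\le e^{\beta d_w}\mathcal E_w(f)^{1/2}.$$

Let $S^+$ consist of the segment of $w$ and the outer ends $z_i$ of its shortcuts. Let $\psi$ be the linear regression of $q_w$ on the spins of $S^+$, and put $\rho=q_w-\psi$.

For $y\notin S^+$, the conditional mean $\langle\sigma_y\mid\sigma_{S^+}\rangle$ is affine in a single $\sigma_{z_i}$. Thus $\rho$ is orthogonal to constants and to all spins. It follows that $\alpha_w(f)=\langle\psi f\rangle=\langle q_wf\rangle-\langle\rho f\rangle$, and the first identity of the proposition is the normal equation of the regression.

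The coefficient of $\sigma_y$ in $\psi$ is $\langle\psi q_y\rangle$, which is at most $e^{\beta(d_w+d_y)}$ in absolute value. Hence $\sup|\rho|$ has all moments.

**Second-order decay of the residual.** Let $E_{B_n}$ be the average given the spins outside $B_n$. This conditioning changes the law of $\sigma_{S^+}$ by a density $r\propto\exp\sum_i\delta h_i\sigma_{z_i}$. Since $\log r$ is affine in the spins, $\langle\rho\log r\rangle=0$. Using $r-1-\log r\ge0$ and Hoeffding's lemma,

$$|E_{B_n}\rho|=|\langle\rho\,(r-1-\log r)\rangle|\le\tfrac12\sup|\rho|\Big(\sum_i|\delta h_i|\Big)^2. \tag{B2}$$

Let $\mu_i$ be the magnetization of $z_i$ in its branch taken alone, given the spins on $\partial B_n$. Let $\bar\mu_i$ be its mean in that branch. Then $|\delta h_i|\le e^{2\beta d_{z_i}}|\mu_i-\bar\mu_i|$, and $|\nabla_y\mu_i|\le g(w,y)/\theta$ by Ref. [15]. Restoring the shortcut changes the law of the branch by a factor at most $e^{2\beta}$.

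Reveal the boundary spins one at a time. The martingale increment of $\mu_i$ at $y$ is at most $c\sum_{y'\in\partial B_n}G(y,y')g(w,y')$. Azuma's inequality and the Schur test give

$$\langle(\mu_i-\bar\mu_i)^4\rangle^{1/2}\le c\Big[\max_{y\in\partial B_n}\sum_{y'\in\partial B_n}G(y,y')\Big]^2\sum_{y\in\partial B_n}g(w,y)^2 .$$

By Hölder's inequality, the bracket is $\lesssim e^{(p-1)n}$. The last sum is $\lesssim e^{-(2-p)n}$, because $g<e^{-n}$ on $\partial B_n$. With $p=21/20$, Eq. (B2) yields

$$\langle(E_{B_n}\rho)^2\rangle^{1/2}\lesssim e^{-17n/20}. \tag{B3}$$

**Summation.** Write $\rho=\sum_{n\ge0}\varphi_n$, with $\varphi_0=\rho-E_{B_0}\rho$ and $\varphi_n=E_{B_{n-1}}\rho-E_{B_n}\rho$. Since $E_{B_n}\varphi_n=0$,

$$|\langle\varphi_nf\rangle|\le\langle\varphi_n^2\rangle^{1/2}\Big[\Theta_n\sum_{y\in B_n}\mathcal E_y(f)\Big]^{1/2}.$$

By Eq. (B1), $\max_{y\in B_n}1/\pi(w,y)\lesssim e^{3n/2}$. Together with Eq. (B3) and $\Theta_n\lesssim1$, this gives

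$$|\langle\varphi_nf\rangle|\le X_n\Big[\sum_y\pi(w,y)\mathcal E_y(f)\Big]^{1/2},\qquad X_n\lesssim e^{-n/10},$$

where $X_n$ depends only on the network and $T$. The bound of the proposition follows with

$$\Xi_w^{1/2}=e^{\beta d_w}\pi(w,w)^{-1/2}+\sum_ne^{n/40}X_n .$$

Dropping the terms beyond $n$ changes $\alpha_w(f)$ by at most $e^{-n/40}\mathcal A_w(f)$. The remaining function $q_w-\sum_{l\le n}\varphi_l$ is annihilated by $E_{B_n}$. It therefore equals $\sum_{y\in B_n}(1-E_y)\zeta$ for some function $\zeta$ of the spins in $B_n\cup\partial B_n$. The functions $j_y=v_y\nabla_y\zeta$ give the stated finite sum. ∎
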